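# Sharp nonsmooth-data estimates for discontinuous Galerkin time stepping of the fractional diffusion-wave equation: all degrees and arbitrary time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discontinuous Galerkin time stepping of degree $q\ge0$ for $u'+AJ^\alpha u=f$, where $0<\alpha<1$, with no condition on the time mesh. For initial data in $L^2$, the temporal error is $O((\tau/t)^{q+1})$ at all times and $O((\tau/t)^{\min\{2q+1,\,q+2+\alpha\}})$ at the nodes. The nodal exponent is sharp. We also prove a pointwise error bound for rough sources, and a maximum-norm best approximation property that has no logarithm when $q\ge1$. These results extend the estimates of Li, Wang and Xie for piecewise constants on uniform meshes. We remove two of the three logarithmic factors in their estimates and prove that the third is necessary.

## 1. Introduction

### 1.1 Setting

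Fix $0<\alpha<1$ and put $\beta=1+\alpha$. For $r>0$ let $J^r$ be convolution with $t_+^{r-1}/\Gamma(r)$, and let $J^0$ be the identity. Let $A$ be a positive definite self-adjoint operator on a real Hilbert space $H$, with an orthonormal basis of eigenvectors. For $u_0\in H$ and $f\in L^1(0,T;H)$ we consider
$$u'+AJ^\alpha u=f\quad\text{on }(0,T),\qquad u(0)=u_0. \tag{1}$$

Let $0=t_0<\dots<t_N=T$ be **any** mesh. Write
$$I_j=(t_{j-1},t_j],\quad \tau_j=t_j-t_{j-1},\quad \bar\tau_n=\max_{j\le n}\tau_j,\quad \tau=\bar\tau_N,\quad \|v\|_I=\sup_{t\in I}\|v(t)\|.$$
The discontinuous Galerkin (DG) solution $U$ is a polynomial of degree at most $q$ on each $I_j$. It satisfies $U(0)=u_0$ and
$$\big(U(t_{j-1}^+)-U(t_{j-1}),V(t_{j-1})\big)+\int_{I_j}(U'+AJ^\alpha U,V)\,dt=\int_{I_j}(f,V)\,dt \tag{2}$$
for all polynomials $V$ of degree at most $q$. Both (1) and (2) are understood one eigencomponent at a time.

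In the *model problem*, $H=L^2(\Omega)$ for a convex polytope $\Omega$ of dimension at most three, $A$ is the negative Dirichlet Laplacian, and $\dot H^s=D(A^{s/2})$. Let $S_h\subset H^1_0(\Omega)$ be the piecewise linear finite element space on a shape-regular mesh of size $h\le1/2$. Let $P_h$ be the $L^2$ projection onto $S_h$, and let $A_h$ be the Galerkin discretization of $A$. The fully discrete solution $U_h$ is defined by (2) with $(S_h,A_h,P_hu_0,P_hf)$ in place of $(H,A,u_0,f)$.

The space ${}_0H^r(0,T;H)$ consists of the functions $f=J^rF$ with $F\in L^2(0,T;H)$, normed by $\|F\|_{L^2(0,T;H)}$. This agrees with the space used in [1], with equivalent norms [1, Lemma 2.1].

### 1.2 Previous results

Li, Wang and Xie [1, Theorems 4.1–4.4] treated $q=0$ with uniform time steps and quasi-uniform spatial meshes. For $e=u-U_h$ they proved the following, where $f=0$ in (3a) and $u_0=0$ in the other three:
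$$\|e(t_n)\|\le C\big(h^2t_n^{-\beta}+\tau/t_n\big)\|u_0\|, \tag{3a}$$
$$\|e(t_n)\|\le C\big(h^2t_n^{-\alpha}+\tau\big)\|v\|\qquad\text{if } f\equiv v, \tag{3b}$$
$$\|e\|_{(0,T]}\le C\big(h+\sqrt{\ln(1/h)}\,\tau^{1/2}\big)\|f\|_{L^2(0,T;\dot H^{\alpha/\beta})}, \tag{3c}$$
$$\|e\|_{(0,T]}\le C\ln(T/\tau)\big(\sqrt{\ln(1/h)}\,h^2+\tau\big)\|f\|_{{}_0H^{\alpha+1/2}(0,T;L^2)}. \tag{3d}$$
They note that (3c) also holds for variable steps. The other three estimates rest on the discrete Laplace transform.

The higher-degree DG results that I know assume regularity of the solution.

- Mustapha and McLean [2] treated $q\le1$ on graded meshes. For $q=1$ they later obtained nodal error $O(\tau^3)$, up to a logarithm, on sufficiently graded meshes [3]. That result assumes bounds on $A^2u'$ and $A^2u''$, which hold for $f=0$ and $u_0\in D(A^2)$.
- Mustapha and Schötzau [4] treated arbitrary degrees, obtaining algebraic rates on graded meshes and exponential rates on geometric meshes.
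- Mustapha [5] obtained nodal order $q+1+\min\{q,1+\alpha\}$ for a fixed scalar Volterra integro-differential equation on graded meshes.

For the subdiffusion equation, McLean and Mustapha [6] proved a nonsmooth-data bound for $q=0$ on uniform meshes, and McLean [7] observed higher-degree superconvergence numerically. Other methods for (1) with limited data regularity include convolution quadrature on uniform meshes [8, 9] and a low-order Petrov–Galerkin method on graded meshes [10].

To my knowledge, no convergence rate for (2) with $u_0$ merely in $H$ was known for any $q\ge1$, or for general meshes.

### 1.3 New results

Let $\mathbb P_q$ denote the polynomials of degree at most $q$, with $\mathbb P_{-1}=\{0\}$. The Radau projection $\Pi$ [11, Chapter 12] is defined by
$$\Pi v|_{I_j}\in\mathbb P_q,\qquad \Pi v(t_j)=v(t_j),\qquad v-\Pi v\perp\mathbb P_{q-1}\ \text{ on }I_j.$$
Put
$$\rho=\min\{2q+1,\ q+2+\alpha\}=q+1+\min\{q,\beta\}.$$
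In Theorems 1–3 the constants depend only on $\alpha$, $q$ and, where it appears, $r$. They do not depend on $A$, $T$ or the mesh.

**Theorem 1 (initial data).** If $f=0$, then for $1\le n\le N$,
$$\|u-U\|_{I_n}\le C(\bar\tau_n/t_n)^{q+1}\,t_n^{\sigma\beta}\|A^\sigma u_0\|,\qquad 0\le\sigma\le1, \tag{4}$$
$$\|u(t_n)-U(t_n)\|\le\|\Pi u-U\|_{I_n}\le C(\bar\tau_n/t_n)^{\rho}\,t_n^{\sigma\beta}\|A^\sigma u_0\|,\qquad 0\le\sigma\le2. \tag{5}$$

On the graded mesh $t_j=T(j/N)^\gamma$, $\gamma\ge1$, we have $\bar\tau_n/t_n\le\gamma/n$. The maximum error is therefore $O(N^{-\min\{q+1,\gamma\sigma\beta\}})$, and the maximum nodal error is $O(N^{-\min\{\rho,\gamma\sigma\beta\}})$. For $q=1$ and $f=0$, this removes the logarithm in [3] and replaces $D(A^2)$ by $D(A^\sigma)$ for any $\sigma>0$.

**Theorem 2 (sources).** Let $u_0=0$ and $f=J^rF$, with $r\ge0$ and $F\in L^1(0,T;H)$. Then
$$\|u-U\|_{I_n}\le C\bar\tau_n^{\,q+1}\int_0^{t_n}(\bar\tau_n+t_n-s)^{r-q-1}\|F(s)\|\,ds. \tag{6}$$
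If $u_0=0$ and $f\equiv v\in H$, then
$$\|u-U\|_{I_n}\le C\bar\tau_n^{\,q+1}t_n^{-q}\|v\|. \tag{7}$$

**Theorem 3 (best approximation).** Let $\Lambda_n=1$ if $q\ge1$, and $\Lambda_n=1+\ln(t_n/\bar\tau_n)$ if $q=0$. Then
$$\|u-U\|_{I_n}\le C\Lambda_n(\bar\tau_n/\tau_n)^{\beta/2}\inf_V\|u-V\|_{(0,t_n]},$$
where $V$ ranges over the $H$-valued piecewise polynomials of degree at most $q$.

Thus, for $q\ge1$ and nondecreasing steps, the method is quasi-optimal in $L^\infty(0,T;H)$. For parabolic analogues with logarithmic factors, see [12].

**Theorem 4 (full discretization).** Consider the model problem with the data of (3a)–(3d), respectively. For every $q\ge0$ and every time mesh,
$$\|e(t_n)\|\le C\big(h^2t_n^{-\beta}+(\tau/t_n)^\rho\big)\|u_0\|, \tag{8a}$$
$$\|e(t_n)\|\le C\big(h^2t_n^{-\alpha}+\tau^{q+1}t_n^{-q}\big)\|v\|, \tag{8b}$$
$$\|e\|_{(0,T]}\le C\big(h+\tau^{1/2}\big)\|f\|_{L^2(0,T;\dot H^{\alpha/\beta})}, \tag{8c}$$
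$$\|e\|_{(0,T]}\le C\big(\sqrt{\ln(1/h)}\,h^2+\tau^{\min\{q+1,\beta\}}\big)\|f\|_{{}_0H^{\alpha+1/2}(0,T;L^2)}. \tag{8d}$$
Here $C$ depends only on $\alpha,q,T,\Omega$ and shape regularity.

**Theorem 5 (sharpness).**

(a) There are $x_0,c,N_0>0$, depending only on $\alpha$ and $q$, with the following property. If $f=0$, $Au_0=\lambda u_0$, $\lambda T^\beta\le x_0$, and the mesh is uniform with $N\ge N_0$, then
$$\|u(T)-U(T)\|\ge c(\lambda T^\beta)^2N^{-\rho}\|u_0\|.$$

(b) Let $\Omega=(0,1)$, with uniform meshes in space and time and with $h,\tau$ small. For each of (8c) and (8d) there is an $f\ne0$ satisfying the reverse inequality, with a positive constant independent of $h$ and $\tau$. In particular, the factor $\sqrt{\ln(1/h)}$ in (8d) cannot be removed.

The main tool is Proposition 7, which shows that the influence of the projection error decays at a fixed algebraic rate, uniformly in the mesh. The Radau projection and the energy argument are standard [2, 4, 11]. The auxiliary function $\phi$ below comes from the idea of the iterated Galerkin solution [13], and the absorption argument is in the spirit of interior finite element estimates [14]. The new step is to restart the error equation at a node chosen by averaging, and to control the memory across that node by Hardy's inequality.

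## 2. Preliminaries

Until Section 5, $A=\lambda>0$ is a scalar. Constants never depend on $\lambda$. We put the initial value into the data and set all functions of time equal to zero for $t\le0$. We write
$$\langle x\rangle=1+|x|,\qquad m(x)=\min\{x,1/x\},\qquad p=2/\beta\in(1,2),\qquad \nu=q+1+\beta.$$

### 2.1 Kernels

For real $\mu$, the Mittag-Leffler function satisfies [15, Theorems 1.4 and 1.6]
$$|E_{\beta,\mu}(-x)|\le \frac{C}{1+x}\quad(x\ge0),\qquad E_{\beta,\mu}(-x)=\frac{1}{x\,\Gamma(\mu-\beta)}+O(x^{-2})\quad(x\to\infty).$$
For $t>0$ let $y_r(t)=t^rE_{\beta,r+1}(-\lambda t^\beta)$. Then $y_0+\lambda J^\beta y_0=1$ and $y_r=J^ry_0$. Since $y_r^{(i)}(t)=t^{r-i}E_{\beta,r+1-i}(-\lambda t^\beta)$,
$$|y_r^{(i)}(t)|\le Ct^{r-i}K(t),\qquad K(t):=\frac1{1+\lambda t^\beta},\qquad \|K\|_{L^p(0,\infty)}=C\lambda^{-1/2}. \tag{9}$$

Let $k=-y_0'=\lambda y_\alpha$ on $(0,\infty)$. Applying (9) to both expressions gives
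$$|k^{(i)}(t)|\le Ct^{-i-1}m(\lambda t^\beta). \tag{10}$$
The Laplace transform of $k$ is $\lambda/(z^\beta+\lambda)$. Hence, for locally bounded $\phi$ and $\zeta$,
$$\phi=\lambda J^\beta(\zeta-\phi)\iff\phi=k*\zeta. \tag{11}$$

### 2.2 The projection and the error equation

Scaling and polynomial reproduction give
$$\|\Pi v\|_{I_j}\le C\Big(|v(t_j)|+\tau_j^{-1}\int_{I_j}|v|\Big), \tag{12}$$
$$\|v-\Pi v\|_{I_j}\le C\inf_{V\in\mathbb P_q}\|v-V\|_{I_j}\le C\min\Big\{\int_{I_j}|v'|,\ \tau_j^{q+1}\|v^{(q+1)}\|_{I_j}\Big\}. \tag{13}$$
These also hold for $H$-valued functions. If $|v|\le M$ on $I_j$ with $M$ nonincreasing, then (12) and Hölder's inequality give
$$\|v-\Pi v\|_{L^p(I_j)}\le C\|M\|_{L^p(I_j)}. \tag{14}$$

We allow the data to be any finite measure $\mu$ on $[0,T)$. Problem (1) corresponds to $\mu=u_0\delta_0+f\,dt$. The exact solution is $u(t)=\int_{[0,t)}y_0(t-s)\,d\mu(s)$.

For $V\in\mathbb P_q$ put
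$$D_j(v,V)=v(t_j)V(t_j)-v(t_{j-1})V(t_{j-1})-\int_{I_j}vV'.$$
Then $D_j(\Pi v,V)=D_j(v,V)$, and this equals $\int_{I_j}v'V$ if $v$ is absolutely continuous on $\overline{I_j}$. The scheme reads
$$D_j(U,V)+\lambda\int_{I_j}(J^\alpha U)V=\int_{[t_{j-1},t_j)}V\,d\mu\qquad(V\in\mathbb P_q). \tag{15}$$
The exact solution also satisfies (15), because $u(t)+\lambda J^\beta u(t)=\mu([0,t))$.

Set $\eta=u-\Pi u$ and $\theta=U-\Pi u$. Then (15) is equivalent to $D_j(\theta-\lambda J^\beta(\eta-\theta),V)=0$ for all $j$ and $V$. Taking first $V=1$, with induction on $j$, and then general $V$, we see that this is equivalent to
$$\theta=\lambda\Pi J^\beta(\eta-\theta). \tag{16}$$

Call a function *admissible* if it is bounded, measurable and orthogonal to $\mathbb P_{q-1}$ on every mesh interval. In particular, $\eta$ is admissible.

### 2.3 Standard inequalities

Let $[v]_s^2=\frac1{2\pi}\int_{\mathbb R}|\xi|^{2s}|\hat v(\xi)|^2d\xi$. For an interval $B$ let
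$$\|v\|_{H^{\alpha/2}(B)}^2=\int_Bv^2+\int_B\int_B\frac{|v(t)-v(s)|^2}{|t-s|^{1+\alpha}}\,ds\,dt.$$
For $B=\mathbb R$ the double integral is a constant multiple of $[v]_{\alpha/2}^2$.

Since $\alpha/2<1/2$, the Sobolev and Hardy inequalities hold in the homogeneous space of order $\alpha/2$ on $\mathbb R$ [16, Chapters 1–2]. With $p'=2/(1-\alpha)$ and any $a\in\mathbb R$, they and their duals read
$$\|v\|_{L^{p'}}+\big\||\cdot-a|^{-\alpha/2}v\big\|_{L^2}\le C[v]_{\alpha/2}, \tag{17}$$
$$[v]_{-\alpha/2}\le C\min\big\{\|v\|_{L^p},\ \||\cdot-a|^{\alpha/2}v\|_{L^2}\big\}. \tag{18}$$
From (17), by Hölder's inequality and by extension respectively,
$$\|v\|_{H^{\alpha/2}(B)}\le C|B|^{\alpha/2}[v]_{\alpha/2}\qquad(|B|\ge1), \tag{19}$$
$$\int_0^2z^{-\alpha}v(a-z)^2\,dz\le C\|v\|^2_{H^{\alpha/2}(a-2,a)}. \tag{20}$$

The operator $J^\alpha$ has symbol $(i\xi)^{-\alpha}$. So for bounded, compactly supported real $v$ and $w$,
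$$[J^\alpha v]_{\alpha/2}=[v]_{-\alpha/2},\quad \Big|\int(J^\alpha v)w\Big|\le[v]_{-\alpha/2}[w]_{-\alpha/2},\quad \int(J^\alpha v)v=\cos\tfrac{\alpha\pi}2\,[v]_{-\alpha/2}^2. \tag{21}$$

Finally, let $\kappa(x,z)\ge0$ be homogeneous of degree $-1$. It defines a bounded integral operator on $L^s(0,\infty)$, $1<s<\infty$, if $\int_0^\infty\kappa(1,z)z^{-1/s}dz<\infty$ [17, Theorem 319]. We use this for
$$\frac1{x+z}\ \text{ on }L^p,\qquad \frac{(z/x)^{\alpha/2}}{x+z}\ \text{ on }L^2,\qquad \frac{(x/z)^{\alpha/2}}{x}\mathbf 1_{z<x}\ \text{ on }L^2. \tag{22}$$

## 3. The energy estimate

**Lemma 6.** Let $a<c$ be nodes. Let $S$ be bounded and measurable, and let $\vartheta$ be piecewise in $\mathbb P_q$, both vanishing outside $(a,c]$. Suppose that $\vartheta=\lambda\Pi J^\beta(S-\vartheta)$ on $(a,c]$. Put $G=J^\alpha(S-\vartheta)$, and let $I$ be the mesh interval ending at $c$. Then
$$[G]_{\alpha/2}+[\vartheta]_{-\alpha/2}\le C[S]_{-\alpha/2},\qquad \|\vartheta\|_I\le C\min\{\lambda^{1/2},|I|^{-\beta/2}\}\,[S]_{-\alpha/2}.$$

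*Proof.* For $I_j\subset(a,c]$ we have $D_j(\vartheta,V)=\lambda\int_{I_j}GV$. Also
$$2D_j(\vartheta,\vartheta|_{I_j})=\vartheta(t_j)^2-\vartheta(t_{j-1})^2+\big(\vartheta(t_{j-1}^+)-\vartheta(t_{j-1})\big)^2.$$
Summing over $j$ and using (21),
$$\tfrac12\vartheta(c)^2+\lambda\cos\tfrac{\alpha\pi}2\,[\vartheta]_{-\alpha/2}^2\le\lambda[S]_{-\alpha/2}[\vartheta]_{-\alpha/2}.$$
This gives the first assertion, and also $|\vartheta(c)|\le C\lambda^{1/2}[S]_{-\alpha/2}$.

Suppose $\lambda|I|^\beta\le1$. The function $\lambda J^\beta(S-\vartheta)$ has derivative $\lambda G$ and equals $\vartheta(c)$ at $c$. By (12), Hölder's inequality and (17),
$$\|\vartheta\|_I\le C\Big(|\vartheta(c)|+\lambda\int_I|G|\Big)\le C\big(\lambda^{1/2}+\lambda|I|^{\beta/2}\big)[S]_{-\alpha/2}\le C\lambda^{1/2}[S]_{-\alpha/2}.$$

Suppose instead $\lambda|I|^\beta>1$. Rescale a fixed nonnegative, nonzero function in $C_c^\infty(0,1)$ to a function $\chi$ on $I$. Scaling and equivalence of norms on $\mathbb P_q$ give
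$$|I|\,\|\vartheta\|_I^2\le C\int\chi\vartheta^2\le C[\vartheta]_{-\alpha/2}[\chi\vartheta]_{\alpha/2}\le C[S]_{-\alpha/2}|I|^{(1-\alpha)/2}\|\vartheta\|_I.$$
Hence $\|\vartheta\|_I\le C|I|^{-\beta/2}[S]_{-\alpha/2}$. ∎

Taking $S=0$ shows that the square linear system (16) has a unique solution. So does the scheme (15).

## 4. Localization on an arbitrary mesh

Fix $n$. Rescaling time by $\bar\tau_n$ replaces $\lambda$ by $\lambda\bar\tau_n^\beta$, so we assume $\bar\tau_n=1$. We work on $(-\infty,t_n]$ and extend the mesh to the left by unit steps. Every closed unit interval in $(-\infty,t_n]$ then contains a node.

Put $\omega=\lambda^{1/\beta}$ and
$$b(x)=\langle x\rangle^{-q-1}m(\lambda\langle x\rangle^\beta),\qquad b_1(x)=\frac{b(x)}{\langle x\rangle},\qquad \|v\|_b=\int_0^{t_n}b(t_n-s)|v(s)|\,ds.$$
Both $b$ and $b_1$ change by a bounded factor when $\langle x\rangle$ does. Moreover,
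$$b\le\omega,\qquad\int_{\mathbb R}b\le C,\qquad\int_{\mathbb R}b_1\le C\omega. \tag{23}$$
These follow from $m(z)\le z^{1/\beta}$ and the convergence of $\int_0^\infty z^{-i}m(z^\beta)\,dz$ for $i=1,2$.

**Proposition 7.** There is $\lambda_0=\lambda_0(\alpha,q)\in(0,1]$ such that the following holds whenever $\eta$ is admissible and $\theta$ solves (16).

(a) If $\lambda\le\lambda_0$, then
$$\|\theta\|_{I_n}\le C\|\eta\|_b,\qquad |\theta(t_n)-(k*\eta)(t_n)|\le C\omega\|\eta\|_b.$$

(b) If $\lambda\ge\lambda_0$, then, with $Q_l=(t_n-l-1,\,t_n-l]$,
$$\|\theta\|_{I_n}\le C\min\{\lambda^{1/2},\tau_n^{-\beta/2}\}\sum_{l\ge0}\langle l\rangle^{-\nu}\|\eta\|_{L^p(Q_l)}.$$

Both parts use the functions
$$g=J^\alpha(\eta-\theta),\qquad\phi=\lambda J^\beta(\eta-\theta),\qquad\psi=\phi-\Pi\phi,\qquad\zeta=\eta+\psi.$$
The functions $\psi$ and $\zeta$ are admissible. Since $\theta=\Pi\phi$, we have $\eta-\theta=\zeta-\phi$. So (11) and (13) give
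$$\phi=k*\zeta,\qquad\phi'=\lambda g,\qquad\|\psi\|_{I_j}\le C\int_{I_j}|\phi'|. \tag{24}$$

We also need a far-field bound. If $v$ is admissible, $a$ is a node, $t\ge a+1$ and $i\in\{0,1,2\}$, then
$$\big|\big(k*(v\mathbf 1_{(-\infty,a]})\big)^{(i)}(t)\big|\le C\int_{-\infty}^a\langle t-s\rangle^{-i}\,b(t-s)\,|v(s)|\,ds. \tag{25}$$
To prove it, subtract from $s\mapsto k^{(i)}(t-s)$ a Taylor polynomial of degree $q-1$ on each mesh interval. Then bound the remainder using (10) for $k^{(q+i)}$.

### 4.1 Proof of part (a)

Assume $\lambda\le1$, and let $v$ be admissible. For $1\le j\le n$, split $v$ at a node $a\in[t_{j-1}-2,\,t_{j-1}-1]$. Use (25) for the part to the left of $a$. For the other part, use $k(0)=0$ and
$$\sup_{(0,3)}|k|+\int_0^3|k'|\le C\lambda\le Cb_1(x)\qquad(|x|\le3).$$
This gives
$$\|k*v\|_{I_j}\le C\int_0^{t_j}b(t_j-s)|v(s)|\,ds,\qquad\int_{I_j}|(k*v)'|\le C\int_0^{t_j}b_1(t_j-s)|v(s)|\,ds. \tag{26}$$

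For $d\ge0$, splitting the integral at $d/2$ and using (23),
$$\int_{-1}^db(d-x)b_1(x)\,dx\le Cb(d)\int_{\mathbb R}b_1+Cb_1(d)\int_0^{d/2}b\le C\omega\,b(d).$$
By (24), (26) and Fubini's theorem,
$$\|\psi\|_b\le C\int_0^{t_n}|\zeta(s)|\int_{s-1}^{t_n}b(t_n-t)\,b_1(t-s)\,dt\,ds\le C_0\,\omega\|\zeta\|_b.$$

Choose $\lambda_0\le1$ with $C_0\lambda_0^{1/\beta}\le1/2$. For $\lambda\le\lambda_0$ we get $\|\zeta\|_b\le2\|\eta\|_b$ and $\|\psi\|_b\le C\omega\|\eta\|_b$. Now $\theta=\Pi(k*\zeta)$ and $\theta(t_n)-(k*\eta)(t_n)=(k*\psi)(t_n)$. Both assertions follow from (12) and the first bound in (26). ∎

### 4.2 Proof of part (b)

Put $w=|\eta|+|g|$. By (24) and $\lambda\ge\lambda_0$, we have $\int_{I_j}|\zeta|\le C\lambda\int_{I_j}w$. Also $b(x)\le\lambda^{-1}\langle x\rangle^{-\nu}$. So (25) gives, for any node $a$,
$$\big|\big(k*(\zeta\mathbf 1_{(-\infty,a]})\big)^{(i)}(t)\big|\le C\int_{-\infty}^a(t-s)^{-\nu}w(s)\,ds\qquad(t\ge a+1,\ i=0,1,2). \tag{27}$$

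**Step 1: restarting at a node.** For nodes $a<c\le t_n$, write $\phi=\phi^-+\phi^+$, where
$$\phi^-=k*(\zeta\mathbf 1_{(-\infty,a]}),\qquad\phi^+=k*(\zeta\mathbf 1_{(a,t_n]}).$$
Put
$$S=(\eta+\phi^--\Pi\phi^-)\mathbf 1_{(a,c]},\qquad\vartheta=(\Pi\phi^+)\mathbf 1_{(a,c]}.$$
On $(a,c]$ we have $\zeta-\phi^+=S-\vartheta$. By (11), $\phi^+=\lambda J^\beta(S-\vartheta)$ there. Thus Lemma 6 applies, and with its function $G$,
$$g=G+\lambda^{-1}(\phi^-)',\qquad\theta=\vartheta+\Pi\phi^-\qquad\text{on }(a,c]. \tag{28}$$

**Step 2: the size of the new source.** We claim that
$$[S]_{-\alpha/2}\le C\Big(\|\eta\|_{L^p(a-2,c)}+\|g\|_{H^{\alpha/2}(a-2,a)}+\int_{-\infty}^{a-1}\frac{\min\{a-s,\,c-a\}^{\beta/2}}{(a-s)^{\nu}}\,w(s)\,ds\Big). \tag{29}$$

First we bound $\psi$ more precisely. On $I_j$, the polynomial $\Pi\phi-\phi(t_j)$ vanishes at $t_j$ and is bounded by $C\lambda\int_{I_j}|g|$. Therefore, for $s\in I_j$ and any $t>t_j$,
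$$|\psi(s)|\le\lambda\int_s^{t_j}|g|+C\lambda\frac{t_j-s}{\tau_j}\int_{I_j}|g|\le C\lambda(t-s)\int_{I_j}\frac{|g(z)|}{t-z}\,dz. \tag{30}$$
The last step uses two facts: $1\le\frac{t-s}{t-z}$ for $s\le z\le t_j$, and $\frac{t_j-s}{\tau_j}\le\frac{t-s}{t-t_{j-1}}\le\frac{t-s}{t-z}$ for $z\in I_j$.

Choose a node $a'\in[a-2,a-1]$ and split
$$\phi^-=k*(\zeta\mathbf 1_{(-\infty,a']})+k*(\eta\mathbf 1_{(a',a]})+k*(\psi\mathbf 1_{(a',a]}).$$
For the first term use (27). For the second use $|k(x)|\le C/x$. For the third use (30), the bound $\lambda|k(x)|\le Cx^{-1-\beta}$, and $\int_{-\infty}^a(t-s)^{-\beta}ds=(t-a)^{-\alpha}/\alpha$. We obtain $|\phi^-(a+x)|\le CM(x)$ for $x>0$, where $M=M_1+M_2+M_3$ and
$$M_1(x)=\int_{-\infty}^{a-1}\frac{w(s)\,ds}{(x+a-s)^{\nu}},\qquad M_2(x)=\int_0^2\frac{|\eta(a-z)|}{x+z}\,dz,\qquad M_3(x)=x^{-\alpha}\int_0^2\frac{|g(a-z)|}{x+z}\,dz.$$

Each $M_i$ is nonincreasing. So (12) gives
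$$|(\phi^--\Pi\phi^-)(a+x)|\le \frac Cx\int_0^xM\qquad(0<x\le c-a).$$
By (18) and the third kernel in (22),
$$[S]_{-\alpha/2}\le C\|\eta\|_{L^p(a,c)}+C\|x^{\alpha/2}M\|_{L^2(0,c-a)}.$$
It remains to estimate the three parts of $M$.

- For $M_1$, use Minkowski's inequality and $\|x^{\alpha/2}(x+d)^{-\nu}\|_{L^2(0,R)}\le C\min\{d,R\}^{\beta/2}d^{-\nu}$. This gives the last term of (29).
- For $M_2$, monotonicity gives $xM_2(x)^p\le\|M_2\|_{L^p}^p$. Since $(2-p)/p=\alpha$, it follows that $x^\alpha M_2^2\le\|M_2\|_{L^p}^{2-p}M_2^p$. Hence $\|x^{\alpha/2}M_2\|_{L^2}\le\|M_2\|_{L^p}\le C\|\eta\|_{L^p(a-2,a)}$, by the first kernel in (22).
- For $M_3$, the second kernel in (22) and (20) give $\|x^{\alpha/2}M_3\|_{L^2}\le C\|g\|_{H^{\alpha/2}(a-2,a)}$.

This proves (29).

**Step 3: choosing the restart node.** Let $L\ge18$, to be fixed later. Until then, $C$ is independent of $L$, while $C_L$ may depend on it. Choose nodes $t_n=c_0>c_1>\cdots$ with $L\le c_i-c_{i+1}\le L+1$, and put
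$$B_i=(c_{i+1},c_i],\qquad X_i=\|g\|_{H^{\alpha/2}(B_i)},\qquad Y_i=\|\eta\|_{L^p(B_i)}.$$
Each $X_i$ is finite, by Lemma 6 on $(0,t_n]$ and (19). Only finitely many $X_i$ and $Y_i$ are nonzero. Define
$$\mathbf X_i=\sum_{l\ge0}\langle l\rangle^{-\nu}X_{i+l},\qquad\mathbf Y_i=\sum_{l\ge0}\langle l\rangle^{-\nu}Y_{i+l}.$$
By Hölder's inequality,
$$\int_{B_i}w\le CL^{1/2}X_i+C_LY_i. \tag{31}$$

Fix $i\ge0$ and take $c=c_i$. The middle third of $B_{i+1}$ contains a set $\mathcal A$ of at least $L/18$ nodes at mutual distance at least $2$. Put $\nu'=\nu-\beta/2>1$. For $a\in\mathcal A$ let
$$Z(a)=\|g\|_{H^{\alpha/2}(a-2,a)}+\int_{c_{i+2}}^{a-1}(a-s)^{-\nu'}|g(s)|\,ds.$$
The intervals $(a-2,a)$ are disjoint subsets of $B_{i+1}$. So by the Cauchy–Schwarz inequality,
$$\sum_{a\in\mathcal A}Z(a)^2\le2X_{i+1}^2+C\int_{B_{i+1}}g(s)^2\sum_{a\in\mathcal A,\ a\ge s+1}(a-s)^{-\nu'}\,ds\le CX_{i+1}^2.$$
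We may therefore choose $a\in\mathcal A$ with $Z(a)\le CL^{-1/2}X_{i+1}$.

For this node, $c-a\le3L$. Also $a-s\ge lL/6$ when $s\in B_{i+l}$ and $l\ge2$. By (31), such a block contributes at most
$$CL^{\beta/2+1/2-\nu}\,l^{-\nu}X_{i+l}+C_L\,l^{-\nu}Y_{i+l}$$
to (29). The rest of (29) is at most $CZ(a)+C_L(Y_i+Y_{i+1})$. Since $\beta/2+1/2-\nu\le-1/2$,
$$[S]_{-\alpha/2}\le CL^{-1/2}\mathbf X_i+C_L\mathbf Y_i. \tag{32}$$

**Step 4: absorption.** By (19), Lemma 6 and (32),
$$\|G\|_{H^{\alpha/2}(B_i)}\le CL^{(\alpha-1)/2}\mathbf X_i+C_L\mathbf Y_i.$$
If $t\in B_i$, $s\le a$ and $s\in B_{i+l}$, then $l\ge1$ and $t-s\ge lL/3$. So (27) and (31) give
$$\|(\phi^-)'\|_{H^{\alpha/2}(B_i)}\le CL^{1/2}\big(\|(\phi^-)'\|_{B_i}+\|(\phi^-)''\|_{B_i}\big)\le CL^{1-\nu}\mathbf X_i+C_L\mathbf Y_i.$$
Insert both bounds in (28). Since $\lambda\ge\lambda_0$ and $\nu>2$,
$$X_i\le CL^{(\alpha-1)/2}\mathbf X_i+C_L\mathbf Y_i\qquad(i\ge0).$$

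Multiply by $\langle i\rangle^{-\nu}$ and sum over $i$. Using $\sum_{i+l=j}\langle i\rangle^{-\nu}\langle l\rangle^{-\nu}\le C\langle j\rangle^{-\nu}$, we get
$$\mathbf X_0\le C_1L^{(\alpha-1)/2}\mathbf X_0+C_L\mathbf Y_0.$$
Because $\alpha<1$, we can fix $L=L(\alpha,q)$ with $C_1L^{(\alpha-1)/2}\le1/2$. Then $\mathbf X_0\le C\mathbf Y_0$.

**Step 5: conclusion.** Restart once more, with $c=t_n$ and a node $a\in[t_n-3,\,t_n-2]$. By (27), (29) and (31),
$$\|\phi^-\|_{I_n}+[S]_{-\alpha/2}\le C(\mathbf X_0+\mathbf Y_0)\le C\mathbf Y_0.$$
By (28), (12) and Lemma 6,
$$\|\theta\|_{I_n}\le C\big(1+\min\{\lambda^{1/2},\tau_n^{-\beta/2}\}\big)\mathbf Y_0.$$
The minimum is at least $\lambda_0^{1/2}$. Since $L$ is fixed, $\mathbf Y_0\le C\sum_l\langle l\rangle^{-\nu}\|\eta\|_{L^p(Q_l)}$. This proves (b). ∎

## 5. Proofs of Theorems 1–3

In each proof we first treat one eigencomponent, with $\bar\tau_n=1$. In particular, $t_n\ge1$.

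### Proof of Theorem 1

Take $u=y_0$, and put $x=\lambda t_n^\beta$, which is invariant under rescaling. Since $y_0^{(q+1)}=-k^{(q)}$, (10) and (13) give
$$|\eta(t)|\le Cb(t)\qquad(2\le t\le t_n). \tag{33}$$

*Case $\lambda\le\lambda_0$.* We have $|y_0-1|\le C\lambda$ on $(0,3]$, so (33) holds for all $t\in(0,t_n]$. Since $\beta$ is not an integer,
$$\int_0^{t_n}b\le\lambda\int_0^{t_n}\langle s\rangle^{\beta-q-1}ds\le Cx\,t_n^{-\min\{q,\beta\}}.$$
Splitting the convolution at $t_n/2$, we obtain
$$\|\eta\|_b\le Cb(t_n)\int_0^{t_n}b\le Ct_n^{-\rho}\,x\,m(x)=Ct_n^{-\rho}\min\{1,x^2\}. \tag{34}$$
Proposition 7(a) and (33) now give
$$\|\theta\|_{I_n}\le Ct_n^{-\rho}\min\{1,x^2\},\qquad\|\eta\|_{I_n}\le Ct_n^{-q-1}\min\{1,x\}. \tag{35}$$

*Case $\lambda\ge\lambda_0$.* By (9), (12) and (14), $|\eta|\le C$ and $\|\eta\|_{L^p(0,t_n)}\le C\lambda^{-1/2}$. Together with (33) and $b(t)\le\lambda^{-1}\langle t\rangle^{-\nu}$, this gives
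$$\|\eta\|_{I_n}\le Ct_n^{-q-1},\qquad \|\eta\|_{L^p(Q_l)}\le C\lambda^{-1/2}\langle t_n-l\rangle^{-\nu}.$$
By Proposition 7(b),
$$\|\theta\|_{I_n}\le C\sum_{l\ge0}\langle l\rangle^{-\nu}\langle t_n-l\rangle^{-\nu}\le Ct_n^{-\nu}.$$
Since $\nu\ge\rho$ and $x\ge\lambda_0$, (35) holds in this case too.

Finally, $u-U=\eta-\theta$, and $\min\{1,x^i\}\le x^\sigma$ for $0\le\sigma\le i$. Undoing the scaling and applying Parseval's identity gives (4) and (5). ∎

### Proof of Theorem 2

Fix $s\in[0,t_n)$ and put $d=t_n-s$. Let $\mu_s=\delta_s$ if $r=0$, and $\mu_s=(t-s)_+^{r-1}dt/\Gamma(r)$ if $r>0$. The exact solution with data $\mu_s$ is $u=y_r(\cdot-s)$. We claim that
$$\|u-U\|_{I_n}\le C\langle d\rangle^{r-q-1}. \tag{36}$$

By (9) and (13), $\eta(t)=0$ for $t\le s-1$, $|\eta(t)|\le C$ for $t\le s+2$, and
$$|\eta(t)|\le C(t-s)^{r-q-1}K(t-s)\qquad(t\ge s+2). \tag{37}$$
In particular, $|\eta(t)|\le C\langle t-s\rangle^{r-q-1}$ for all $t\le t_n$.

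*Case $\lambda\le\lambda_0$.* We have $\int_0^{t_n}|\eta|\le C\langle d\rangle^r$. For $r>0$ this follows from the last bound. For $r=0$ it follows from (23), because (10) and (13) give $|\eta(t)|\le Cb(t-s)$ when $t\ge s+2$. Splitting the integral that defines $\|\eta\|_b$ at $t_n-d/2$ gives
$$\|\eta\|_b\le C\langle d\rangle^{r-q-1}\int_{\mathbb R}b+C\langle d\rangle^{-q-1}\int_0^{t_n}|\eta|\le C\langle d\rangle^{r-q-1}.$$
Proposition 7(a) gives (36).

*Case $\lambda\ge\lambda_0$.* If $s$ lies just before a node, $\Pi u$ need not be small in $L^p$. We therefore modify the data without changing $U$.

Let $s\in[t_{j-1},t_j)$, and let $\mu'$ be the restriction of $\mu_s$ to that interval. Its mass is at most $C$. Let $\mu''$ be the measure on the same interval whose density lies in $\mathbb P_q$ and whose moments up to degree $q$ equal those of $\mu'$. This density is bounded by $C/\tau_j$.

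By (15), the data $\mu_s-\mu'+\mu''$ produce the same $U$. Their exact solution is $\tilde u=u+v$, where $v=y_0*(\mu''-\mu')$. The function $v$ is bounded by $C$ and vanishes for $t\le t_{j-1}$. Since $\mu''-\mu'$ annihilates $\mathbb P_q$, Taylor's theorem and (9) give
$$|v(t)|\le C(t-s)^{-q-1}K(t-s)\qquad(t\ge s+2).$$
Hence $\tilde\eta=\tilde u-\Pi\tilde u$ satisfies (37) for $t\ge s+3$ and is bounded by $C$ for $t\le s+3$.

Near $s$, (9) gives
$$|\tilde u|\le \frac C{\tau_j}\int_0^{\tau_j}K\le C\tau_j^{-1/p}\lambda^{-1/2}\ \text{ on }I_j,\qquad|\tilde u(t)|\le CK(t-t_j)\ \text{ for }t_j<t\le s+4.$$
By (14), the $L^p$ norm of $\tilde\eta$ over $t\le\min\{s+3,t_n\}$ is at most $C\lambda^{-1/2}$. Altogether,
$$\|\tilde\eta\|_{L^p(Q_l)}\le C\lambda^{-1/2}\langle d-l\rangle^{r-q-1},$$
and this norm vanishes for $l\ge d+1$. Apply Proposition 7(b) and split the sum at $l=d/2$. Since $\nu>q+2$,
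$$\|U-\Pi\tilde u\|_{I_n}\le C\sum_{0\le l<d+1}\langle l\rangle^{-\nu}\langle d-l\rangle^{r-q-1}\le C\langle d\rangle^{r-q-1}+C\langle d\rangle^{r+1-\nu}\le C\langle d\rangle^{r-q-1}.$$
As $u-U=\tilde\eta-v-(U-\Pi\tilde u)$, this proves (36).

Undoing the scaling, the error for the data $\mu_s$ is at most $C\bar\tau_n^{q+1}(\bar\tau_n+t_n-s)^{r-q-1}$, uniformly in $\lambda$. By Parseval's identity, the same bound holds for the corresponding error operator on $H$. Since $f\,dt=\int\mu_sF(s)\,ds$, linearity and Minkowski's inequality give (6). The case $r=1$, $s=0$ gives (7). ∎

### Proof of Theorem 3

Since $p<2$ and $\tau_n\le1$, both parts of Proposition 7 imply
$$\|\theta\|_{I_n}\le C\tau_n^{-\beta/2}\sum_{0\le l<t_n}\langle l\rangle^{-q-1}\|\eta\|_{L^2(Q_l)}$$
for each eigencomponent. By Minkowski's inequality in $\ell^2$, the same bound holds for the $H$-valued functions, with $\|\eta\|_{L^2(Q_l;H)}$ on the right. The sum is at most $C\Lambda_n\|\eta\|_{(0,t_n]}$. Now use $u-U=\eta-\theta$ and the first inequality in (13), and undo the scaling. ∎

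## 6. Proof of Theorem 4

Let $u_h$ solve (1) with $(A_h,P_hu_0,P_hf)$.

**Temporal error.** Theorems 1 and 2 apply to $u_h-U_h$ with constants independent of $h$. Estimates (5) and (7) give the temporal terms in (8a) and (8b). For $r\ne q+\frac12$, (6) and the Cauchy–Schwarz inequality give
$$\|u_h-U_h\|_{(0,T]}\le C\tau^{\min\{q+1,\,r+1/2\}}\|f\|_{{}_0H^r(0,T;L^2)}.$$
The choices $r=0$ and $r=\alpha+\frac12$ give the temporal terms in (8c) and (8d).

**Spatial error.** We use the resolvent method of [8]. Put $R=A^{-1}$ and $R_h=A_h^{-1}P_h$. Both are nonnegative and self-adjoint on $L^2(\Omega)$, and the standard elliptic estimate is $\|R-R_h\|\le Ch^2$ [11].

Fix $\varphi\in(\pi/2,\pi/\beta)$. For $z\neq0$ with $|\arg z|\le\varphi$,
$$\mathcal D(z):=(z^\beta+A)^{-1}-(z^\beta+A_h)^{-1}P_h=(1+z^\beta R_h)^{-1}(R-R_h)(1+z^\beta R)^{-1}.$$
For $0\le\sigma\le1$ it follows that
$$\|\mathcal D(z)A^{-\sigma}\|\le C\min\{h^2|z|^{-\sigma\beta},\ h^{2\sigma}|z|^{-\beta}\}. \tag{38}$$
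The first bound follows from the factorization and the spectral theorem. For the second, split the spectrum of $A$ at $h^{-2}$. On the lower part use the first bound with $\sigma=1$. On the upper part use $\|\mathcal D(z)\|\le C|z|^{-\beta}$.

Write $\mathcal L$ for the Laplace transform. Then $\mathcal L(u-u_h)(z)=z^\alpha\mathcal D(z)(u_0+\mathcal Lf(z))$. Inversion along the rays $\arg z=\pm\varphi$, with $\|\mathcal D(z)\|\le Ch^2$, gives $Ch^2t^{-\beta}\|u_0\|$ in case (8a) and $Ch^2t^{-\alpha}\|v\|$ in case (8b).

For $u_0=0$ and $f=J^rF$, extend $F$ by zero and invert along $z=1+i\xi$. The Cauchy–Schwarz inequality, Plancherel's theorem and (38) give, with $X=h^{-2/\beta}$,
$$\|u-u_h\|^2_{(0,T]}\le C\Big(h^4\int_1^Xx^{2\alpha-2r-2\sigma\beta}\,dx+h^{4\sigma}\int_X^\infty x^{-2r-2}\,dx\Big)\|A^\sigma F\|^2_{L^2(0,T;L^2)}.$$
For $(r,\sigma)=(0,\frac\alpha{2\beta})$ the bracket is at most $Ch^2$. For $(r,\sigma)=(\alpha+\frac12,0)$ it is at most $Ch^4\ln(1/h)$. This completes (8c) and (8d). ∎

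## 7. Proof of Theorem 5

### Part (a)

Let $x=\lambda T^\beta$ and rescale to unit steps. Then $T=N$, $\lambda=xN^{-\beta}$, and we may take $u=y_0$. We have
$$k^{(q)}(t)=-y_0^{(q+1)}(t)=\lambda t^{\alpha-q}E_{\beta,\beta-q}(-\lambda t^\beta),\qquad E_{\beta,\beta-q}(0)=\frac1{\Gamma(\beta-q)}\ne0.$$
Choose $x_0\le\lambda_0$ so small that, for $x\le x_0$, the function $k^{(q)}$ has constant sign on $(0,N]$ and satisfies $|k^{(q)}(t)|\ge c\lambda t^{\alpha-q}$ there.

On $I_j$ let $W_j$ be the $q$-fold integral of $\eta$ starting from $j-1$. By the definition of $\Pi$, $W_j$ vanishes to order $q$ at $j-1$ and to order $q+1$ at $j$. Also $W_j^{(2q+1)}=-k^{(q)}$. The Hermite remainder formula gives
$$W_j(s)=-\frac{k^{(q)}(\xi_s)}{(2q+1)!}(s-j+1)^q(s-j)^{q+1}\qquad\text{for some }\xi_s\in(j-1,j).$$
Thus all the $W_j$ have one common sign.

Integrate by parts $q$ times on each interval. The boundary terms vanish; at $s=N$ they are $O((N-s)^{\alpha+2})$. Hence
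$$|(k*\eta)(N)|=\sum_{j=1}^N\int_{I_j}|k^{(q)}(N-s)W_j(s)|\,ds\ge c\lambda^2N^{\alpha-q}\sum_{2\le j\le N/2}j^{\alpha-q}\ge cx^2N^{-\rho}.$$
By Proposition 7(a) and (34), $|\theta(N)-(k*\eta)(N)|\le Cx^2N^{-\rho-1}$. Since $\theta(N)=U(N)-u(N)$, the claim follows for large $N$. ∎

### Part (b)

It suffices to attain the spatial and the temporal terms separately.

**Spatial terms.** Let $v(x)=\sqrt2\sin(\pi x/h)$. It is a normalized eigenfunction of $A$ with eigenvalue $\lambda=\pi^2h^{-2}$. It is odd about every spatial node, so it is orthogonal to every hat function. Thus $P_hv=0$.

Take $f=(J^rF)v$ with $F(s)=y_r(T-s)$. Then $U_h=0$ and
$$\|e(T)\|=\|y_r\|_{L^2(0,T)}\|F\|_{L^2(0,T)}.$$

For $r=0$, we have $y_0\ge1/2$ on $(0,c\lambda^{-1/\beta})$. So
$$\frac{\|e(T)\|}{\|f\|_{L^2(0,T;\dot H^{\alpha/\beta})}}\ge c\lambda^{-1/(2\beta)}\lambda^{-\alpha/(2\beta)}=c\lambda^{-1/2}\ge ch.$$

For $r=\alpha+\frac12$, the expansion in Section 2.1 gives $y_r(t)\ge c\lambda^{-1}t^{-1/2}$ for $t\ge C\lambda^{-1/\beta}$. So for small $h$,
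$$\frac{\|e(T)\|}{\|f\|_{{}_0H^{\alpha+1/2}(0,T;L^2)}}=\|y_r\|_{L^2(0,T)}\ge ch^2\sqrt{\ln(1/h)}.$$

**Temporal terms.** Let $v_1(x)=\sqrt2\sin\pi x$. Fix a nonzero $\chi\in C_c^\infty(0,1)$ and take $f(t)=\chi^{(q+1)}(t/\tau)v_1$. This source is orthogonal to $\mathbb P_q$ on every time interval, so $U_h=0$. On $I_1$,
$$u(t)=\big(\tau\chi^{(q)}(t/\tau)+O(\tau^{1+\beta})\big)v_1.$$
By Plancherel's theorem and scaling, $\|f\|_{{}_0H^r(0,T;L^2)}\le C\tau^{1/2-r}$. The ratio of the error to the norm of the data is therefore at least $c\tau^{r+1/2}$. This is the temporal term in (8c), and in (8d) when $q\ge1$.

For (8d) with $q=0$, take the source whose solution is $u=t^3v_1$. It belongs to ${}_0H^{\alpha+1/2}(0,T;L^2)$. Every function that is constant in time on $I_N$ differs from $u$ by at least $c\tau$ somewhere on $I_N$. ∎
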